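\documentclass[preprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Quantum confinement in boxes of any size through a convergent inverse-energy series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillators with potential $\pm\frac12|x|^p$, $p>0$, are studied inside a centred impenetrable box of half-width $R$. For every level, $ER^2$ is proved to be a Stieltjes function of $E^{-(p+2)/2}$. Hence the small-box perturbation series, re-expanded in inverse powers of the energy, has positive coefficients and converges for \emph{every} box size in the attractive case. Its Pad\'e approximants give lower and upper bounds with an explicit geometric error, which depends only on the ratio of the confined to the free energy. A second error bound is uniform in box size and quantum numbers. A change of variable gives convergent bounds for the inverted oscillator at all energies. For harmonic and quartic potentials the coefficients are polynomials in the quantum number, so one formula serves all states. Spherical confinement in any dimension and the confined hydrogen atom are included.
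\end{abstract}
\maketitle

\section{Introduction}
A particle held between impenetrable walls is the simplest model of matter under pressure. The model goes back to work on compressed hydrogen \cite{michels,sommerfeld} and is now also used for quantum dots and caged atoms. Its standard one-dimensional examples are the harmonic, inverted and quartic oscillators. Their spectra are understood for very small and very large boxes, while intermediate sizes are normally treated numerically.

Roy \cite{roy} obtained the lowest states of these three systems to about fourteen digits by imaginary-time propagation on a grid. Each box needs its own run, excited states are orthogonalized to lower ones, and the error is judged by grid refinement and comparison. Very high precision is also available from power series \cite{campoy,mushtaq} and from zeros of Kummer functions \cite{montgomery}. Guaranteed enclosures can be computed by domain decomposition \cite{davies} and by spectral Galerkin methods \cite{liu}. All of these treat one box and finitely many states at a time.

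Analytical expansions cover whole families of states, but only in limiting regimes. The Rayleigh--Schr\"odinger series converges for small boxes \cite{ugur}. Rigorous asymptotics exist for large boxes \cite{gannot} and in semiclassical limits \cite{vanlaere,helffer}. Aguilera-Navarro, Ley Koo and Zimerman \cite{navarro} joined the two limits by Pad\'e interpolation. We know of no convergence proof or error bound for that construction.

Here we show that the restriction to small boxes disappears when the box size is expanded in terms of the energy. Put $q=1+p/2$, and let $E^\infty$ be the free value of a level of the potential $\frac12|x|^p$. Our main result is that, for this level and all $R>0$,
\begin{equation}
2ER^2=\sum_{m=0}^\infty\frac{c_m}{(2E)^{mq}},\qquad
c_m=\int_{[0,(2E^\infty)^q]}t^m\,d\sigma(t),
\label{main}
\end{equation}
with a positive measure $\sigma$. The $c_m$ follow from ordinary small-box perturbation theory. No grid, time step or lower state enters.

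For $p=2$, the series (\ref{main}) is known as a large-parameter \emph{asymptotic} expansion of Laguerre and Kummer zeros, going back to Tricomi \cite{tricomi,gil}. To our knowledge its convergence on the whole physical range and its Stieltjes property are new, as is the result for general $p$. The strategy of proving a Stieltjes property by analytic continuation comes from the work of Loeffel, Martin, Simon and Wightman \cite{lmsw,simon} on the free anharmonic oscillator. They continue the energy in the coupling, whereas we continue the wall position in the energy. Related results on zeros as functions of a parameter are those of Elbert and Muldoon \cite{elbert} for Hermite functions and of Castillo \cite{castillo} for ultraspherical polynomials.

Our aims are (i) to prove Eq.~(\ref{main}), and (ii) to turn it into guaranteed, convergent bounds for all states and all box sizes of the symmetrically confined systems of Ref.~\cite{roy}. Section II develops the method, Sec.~III derives the bounds and applies them, and Sec.~IV concludes.

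\section{The inverse-energy method for a confined system}
We use atomic units and write $\lambda=2E$, $q=1+p/2>1$. For $\mu>-1$ consider
\begin{equation}
\varphi''+\frac{2\mu+1}{r}\varphi'+(\lambda\mp r^p)\varphi=0,\qquad
\varphi(0)=1,\quad\varphi'(0)=0,\quad\varphi(R)=0.
\label{se}
\end{equation}
The upper sign is the attractive oscillator and the lower sign the inverted one. Levels are numbered $k=1,2,\dots$ at fixed $\mu$. In one dimension, $\mu=-\frac12$ gives the even states $\psi=\varphi$, $n=2k-2$, and $\mu=\frac12$ gives the odd states $\psi=x\varphi$, $n=2k-1$. In a $D$-dimensional ball, $\mu=\ell+D/2-1$ and the radial function is $r^\ell\varphi$.

Let $0<\Lambda_1<\Lambda_2<\cdots$ be the eigenvalues of the free attractive problem. For $p=2$, $\Lambda_k=4k-2+2\mu$. By Sturm--Liouville theory, the $k$th eigenvalue $\lambda_k(R)$ has a strictly negative derivative in $R$. It falls from $+\infty$ to $\Lambda_k$ in the attractive case and to $-\infty$ in the inverted case. We denote the inverse functions by $R_+(\lambda)$ and $R_-(\lambda)$. Each is the $k$th positive zero of the regular solution.

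That solution is $\varphi=F(\lambda r^2,\pm r^{2q})$, where $F(\epsilon,g)=\sum_{i,l\ge0}b_{il}\epsilon^ig^l$ and
\[
b_{00}=1,\qquad m(m+2\mu)b_{il}=b_{i,l-1}-b_{i-1,l},\qquad m=2i+2ql.
\]
Since $|b_{il}|\le C^{i+l}/[(i+l)!]^2$, the function $F$ is entire. The zeros of $F(x^2,0)$ are those of the Bessel function $J_\mu(x)$. We call the $k$th positive one $j$; in one dimension $j=(n+1)\pi/2$.

\begin{lemma}\label{lem:sign}
If $F(\epsilon,g)=0$ for complex $\epsilon,g$, then $\im\epsilon=W\im g$ for some $W>0$.
\end{lemma}
\begin{proof}
The function $y(x)=F(\epsilon x^2,gx^{2q})$ satisfies $-(x^{2\mu+1}y')'=x^{2\mu+1}(\epsilon-gx^p)y$ and $y(1)=0$. Multiply by $\bar y$, integrate over $(0,1)$ and take imaginary parts. This gives the claim with $W=\int x^{p+2\mu+1}|y|^2dx\big/\int x^{2\mu+1}|y|^2dx$.
\end{proof}

The key step is to continue the wall position to complex energies. Zeros of a solution are simple, so they cannot collide, and the difficulty is to keep them from escaping to infinity.

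\begin{theorem}\label{thm:cont}
The function $R_-$ extends holomorphically to the doubly slit plane
\[
\mathcal D=\mathbb C\setminus\{\rho e^{\pm i\pi/q}:\rho\ge\Lambda_1\}.
\]
There $|\arg R_-|<\pi/(2q)$, and $\im R_-$ has the sign opposite to that of $\im\lambda$.
\end{theorem}
\begin{proof}
Let $\varphi(r,\lambda)=F(\lambda r^2,-r^{2q})$, which is holomorphic in $\lambda$ and $\log r$. Let $\Sigma$ be the sector $|\arg r|<\pi/(2q)$. At a zero we have $\partial_r\varphi\ne0$, so each zero continues locally in $\lambda$. Take a path $\lambda(u)$, $0\le u\le1$, in $\mathcal D$, and a continuous zero $r(u)\in\Sigma$ defined for $u<u_0$. We show that it continues to $u_0$.

(a) The zero stays away from the origin, because $F(0,0)=1$.

(b) For $\lambda\in\mathcal D$ there is no zero on the edges of $\Sigma$. Indeed,
\begin{equation}
\varphi(\rho e^{\pm i\pi/(2q)},\lambda)=F(\lambda e^{\pm i\pi/q}\rho^2,\rho^{2q})
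\label{rot}
\end{equation}
is the regular solution of the \emph{attractive} equation with energy $\lambda e^{\pm i\pi/q}$. A zero at $\rho>0$ makes this energy a box eigenvalue. It is then real and larger than $\Lambda_1$, so $\lambda\notin\mathcal D$.

(c) The zero stays bounded. Put $\xi=r^q/q$, so that $\Sigma$ becomes $\re\xi>0$. The function $v(\xi)=r^{\mu+1/2+p/4}\varphi$ satisfies
\[
v''+(f-b\,\xi^{-2})v=0,\qquad f=1+\lambda(q\xi)^{-p/q},\qquad b=\mu^2/q^2-\tfrac14 .
\]
Let $G=\{\xi:|\arg(\xi-h)|<3\pi/4\}$, $h>0$. This region lies at distance $h/\sqrt2$ from the origin and is star-shaped about $2h$. It contains every $\xi$ with $\re\xi\ge0$, $|\xi|>h$, and it contains the rays $\xi+e^{\pm i\pi/4}[0,\infty)$ from each of its points. Choose $h$ so large that $|f^{1/2}-1|<1/10$ on $G$ for all $\lambda$ on the path. With $S(\xi)=\int_{2h}^\xi f^{1/2}$, the quantity $\pm\im S$ increases along these rays, and
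\begin{equation}
|S(\xi)-(\xi-2h)|\le|\xi-2h|/10.
\label{Sxi}
\end{equation}

The Liouville--Green functions $v_\pm=f^{-1/4}e^{\pm iS}\chi_\pm$ are solutions if (cf.\ Ref.~\cite{olver}, Ch.~6)
\begin{gather*}
\chi_\pm(\xi)=1+\int_\xi^{\infty e^{\pm i\pi/4}}
\frac{e^{\pm2i[S(\xi')-S(\xi)]}-1}{\pm2i}\,\omega(\xi')\chi_\pm(\xi')\,d\xi',\\
\omega=b\,\xi^{-2}f^{-1/2}-f^{-1/4}(f^{-1/4})''.
\end{gather*}
The fraction has modulus at most 1, and $|\omega|\le C|\xi|^{-2}$ uniformly along the path. So the integral operator has norm $O(1/h)$ on bounded holomorphic functions in $G$. For large $h$, its Neumann series converges uniformly and gives $\chi_\pm$ continuous in $\lambda$, with $|\chi_\pm-1|<\frac12$.

The solutions $v_\pm$ are independent, since one decays and the other grows along a ray. Thus $v=a_+(\lambda)v_++a_-(\lambda)v_-$ with continuous coefficients. If $a_\mp=0$, then $v$ decays exponentially as $\xi\to\pm i\infty$. By Eq.~(\ref{rot}), $\lambda e^{\pm i\pi/q}$ is then one of the $\Lambda_l$, which is impossible in $\mathcal D$. Hence $\log(-a_-/a_+)$ has a continuous, bounded branch along the whole path.

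At a zero in $G$ we have $e^{2iS}=-a_-\chi_-/(a_+\chi_+)$. On any $u$-interval where $|\xi(u)|\ge2h$, continuity therefore shows that
\[
2iS-\log(-a_-/a_+)-\log\chi_-+\log\chi_+
\]
is constant. So $S$ changes on that interval by at most a constant independent of the interval. Each maximal such interval starts at $u=0$ or at $|\xi|=2h$, and Eq.~(\ref{Sxi}) then bounds $\xi(u)$. This proves (c).

By (a)--(c), as $u\to u_0$ the zero accumulates at a zero $r_*\in\Sigma$ of $\varphi(\cdot,\lambda(u_0))$. For $\lambda$ near $\lambda(u_0)$, a small disc about $r_*$ contains exactly one zero and has none on its boundary. Thus $r(u)$ is that zero, and it continues through $u_0$.

As $\mathcal D$ is star-shaped, the monodromy theorem gives a single-valued extension of $R_-$ with values in $\Sigma$. By Lemma~\ref{lem:sign}, it is real only for real $\lambda$. The upper and lower halves of $\mathcal D$ are connected and $R_-'<0$ on the real axis, which fixes the sign of $\im R_-$.
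\end{proof}

We use the standard characterization of Stieltjes functions (Ref.~\cite{ssv}, Chs.~6 and 7), combined with Stieltjes inversion, in the following form.

(S) \emph{Let $f$ be holomorphic off $(-\infty,-a]$, $a>0$, and positive on $(-a,\infty)$. If either $-f(z)$ or $zf(z)$ has nonnegative imaginary part for $\im z>0$, then $f(z)=\int_{[0,1/a]}(1+zt)^{-1}d\sigma(t)$ with a finite positive measure $\sigma$.}

Put $\tau=\Lambda_k^q$. For real $s<1/\tau$, let $X(s)$ be the $k$th positive zero of $F(x^2,sx^{2q})$, and set $\epsilon(s)=X(s)^2$. The scaling $x=\sqrt\lambda\,r$ gives $\epsilon(0)=j^2$ and
\begin{equation}
\lambda R_\pm(\lambda)^2=\epsilon(\pm\lambda^{-q}),
\label{scale}
\end{equation}
for $\lambda>\Lambda_k$ with the upper sign and $\lambda>0$ with the lower sign.

\begin{theorem}\label{thm:main}
For all $p>0$, $\mu>-1$ and $k\ge1$,
\begin{equation}
\epsilon(s)=\int_{[0,\tau]}\frac{d\sigma(t)}{1-st},
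\label{stj}
\end{equation}
where $\sigma$ is a positive measure whose support is infinite and contains $\tau$. In particular, the Taylor series $\sum c_ms^m$ of $\epsilon$ has positive coefficients and radius of convergence $1/\tau$, and Eq.~(\ref{main}) holds for every $R>0$.
\end{theorem}
\begin{proof}
By the implicit function theorem, $\epsilon$ is real analytic and positive on $(-\infty,1/\tau)$. It tends to infinity at $1/\tau$.

For $s\notin[0,\infty)$, the principal value $\lambda=(-s)^{-1/q}$ satisfies $|\arg\lambda|<\pi/q$ and so lies in $\mathcal D$. Thus $\lambda R_-(\lambda)^2$ continues $\epsilon$ from the negative axis to $\mathbb C\setminus[0,\infty)$. By the identity theorem it agrees, above and below the axis, with the local extension of $\epsilon$ around $(-\infty,1/\tau)$. Hence $\epsilon$ is holomorphic off $[1/\tau,\infty)$.

If $\im s>0$, then $\im\lambda>0$, and Theorem~\ref{thm:cont} gives $-\pi/(2q)<\arg R_-<0$. So $g=-R_-^{2q}$ has positive imaginary part, and $\im\epsilon>0$ by Lemma~\ref{lem:sign}. Applying (S) to $\epsilon(-z)$ gives Eq.~(\ref{stj}).

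The support contains $\tau$ because $\epsilon$ is unbounded at $1/\tau$. If the support were finite, $\epsilon$ would have a pole there, and $\arg\epsilon$ would come arbitrarily close to $\pi$. But $\arg\epsilon=\arg\lambda+2\arg R_-<\pi/q$. Finally, every box has $\lambda>\Lambda_k$, that is, $s=\lambda^{-q}<1/\tau$.
\end{proof}

The choice of variable is essential. The Rayleigh--Schr\"odinger series expands the same quantity $\lambda R^2$ in powers of $g=R^{2q}$, and its radius of convergence is always finite. Otherwise Lemma~\ref{lem:sign} would make its sum an entire function preserving the upper half-plane, hence linear. This contradicts $\lambda R^2\sim\Lambda_kg^{1/q}$ at large $g$.

Since $s=g/\epsilon^q$, the coefficients $c_0,\dots,c_N$ follow from $N$th-order perturbation theory by series reversion. For even integer $p$ there is a direct recursion, of the hypervirial type familiar for boxed systems \cite{fernandez}. Define $\mathcal M$ on odd polynomials by
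\[
\mathcal Mx^{2i+1}=2(2i+1)x^{2i}+4i(i^2-\mu^2)x^{2i-2}.
\]
It is a triangular bijection onto the even polynomials. Solve successively
\begin{equation}
\mathcal MA_0=x^p,\qquad \mathcal MA_m=2x^pA_{m-1}'+px^{p-1}A_{m-1}.
\label{rec}
\end{equation}
Then, order by order in $s$,
\begin{equation}
\frac{dX}{ds}=\sum_{m\ge0}s^mA_m(X),\qquad X(0)=j.
\label{flow}
\end{equation}

To see this, note that $U=x^{\mu+1/2}F(x^2,sx^{2q})$ satisfies $U''=-QU$ with $Q=1-sx^p-(\mu^2-\frac14)x^{-2}$. Differentiating in $s$ and using Green's identity gives $dX/ds=\int_0^Xx^pU^2dx/U'(X)^2$. For any odd polynomial $A$,
\[
\left[A(U'^2+QU^2)-A'UU'+\tfrac12A''U^2\right]'=\left(\tfrac12A'''+2QA'+Q'A\right)U^2 .
\]
The square bracket is $O(x^{2\mu+2})$ at the origin and equals $A(X)U'(X)^2$ at $X$. At $s=0$ the operator acting on $A$ on the right is $\mathcal M$. For $A=\sum_{m\le N}s^mA_m$, Eq.~(\ref{rec}) makes the right side $[x^p+O(s^{N+1})]U^2$. Integration proves Eq.~(\ref{flow}). Consequently each $c_m$ is a polynomial in $j^2$ and $\mu^2$ with rational coefficients.

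The last ingredient is a form of the classical error formula for Gauss quadrature \cite{baker}.

\begin{lemma}\label{lem:pade}
Let $f(z)=\int_{[0,T]}(1-zt)^{-1}d\sigma(t)$ with $\sigma$ finite and positive. Let $f_M$ be its $[M-1/M]$ Pad\'e approximant, which uses $2M$ Taylor coefficients. For real $z<1/T$, $z\neq0$,
\[
f_M\le f_{M+1}\le f\le f_M\coth^2(M\eta),\qquad \cosh\eta=|2/(zT)-1|,\quad\eta>0.
\]
\end{lemma}
\begin{proof}
If $\sigma$ consists of at most $M$ atoms, then $f_M=f$. Otherwise $f_M(z)=\sum_i\sigma_i/(1-zt_i)$ is the $M$-point Gauss rule for $\sigma$, with $\sigma_i>0$ and $0<t_i<T$.

Let $P_M$ be the $M$th orthogonal polynomial, normalized by $P_M(1/z)=1$. The rule is exact for the polynomial $(1-P_M^2)/(1-zt)$, so $f-f_M=\int P_M^2(1-zt)^{-1}d\sigma$. Every $P$ with $\deg P\le M$ and $P(1/z)=1$ has the form $P_M+(1-zt)B$ with $\deg B<M$. Orthogonality then gives
\[
f-f_M=\min_P\int\frac{P^2\,d\sigma}{1-zt}.
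\]
This is nonnegative and does not increase with $M$. Taking for $P$ the normalized Chebyshev polynomial of $[0,T]$ gives $f-f_M\le f/\cosh^2(M\eta)$.
\end{proof}

\section{Results and Discussion}
We begin with convergence for the attractive potentials. Let $\underline\Lambda$ and $\overline\Lambda$ satisfy $0<\underline\Lambda\le\Lambda_k\le\overline\Lambda$. For the harmonic oscillator both may be taken equal to $\Lambda_k$. For other $p$, a Rayleigh--Ritz value will serve as $\overline\Lambda$, and a choice of $\underline\Lambda$ is given in Eq.~(\ref{free}). With $\epsilon_M$ the Pad\'e approximant of $\epsilon$, define
\[
R_M(\lambda)=\left[\epsilon_M(\lambda^{-q})/\lambda\right]^{1/2},\qquad
\cosh\frac{\eta(\lambda)}2=(\lambda/\overline\Lambda)^{q/2}.
\]

\begin{theorem}\label{thm:att}
For every $M\ge1$ and $\lambda>\overline\Lambda$,
\begin{equation}
R_M(\lambda)\le R_+(\lambda)\le R_M(\lambda)\coth M\eta(\lambda).
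\label{encl}
\end{equation}
For given $R>0$, let $\underline\lambda$ be the largest root of $R_M(\lambda)=R$, and let $\overline\lambda>\overline\Lambda$ be the root of $R_M(\lambda)\coth M\eta(\lambda)=R$. Then $\underline\lambda\le\lambda_k(R)\le\overline\lambda$. If $\lambda_k(R)>\overline\Lambda$, the relative width obeys
\begin{equation}
\frac{\overline\lambda}{\underline\lambda}-1\le\frac1{\sinh^2M\eta(\lambda_k(R))}.
\label{geo}
\end{equation}
Moreover, for all $R$, $k$, $\mu$ and $p$,
\begin{equation}
\frac{\overline\lambda}{\max(\underline\lambda,\underline\Lambda)}\le
\frac{\overline\Lambda}{\underline\Lambda}\left[1+\frac{\ln^2(2M+1)}{M^2}\right].
\label{unif}
\end{equation}
\end{theorem}
\begin{proof}
Equation (\ref{encl}) is Lemma~\ref{lem:pade} with $T=\overline\Lambda^{\,q}$. Its left inequality holds for all $\lambda>\Lambda_k$.

To the right of its largest pole, which lies below $\Lambda_k$, the function $\lambda R_M^2=\sum_i\sigma_i/(1-t_i\lambda^{-q})$ is decreasing. Hence $R_M$ falls there from $\infty$ to 0. So does $R_M\coth M\eta$ on $(\overline\Lambda,\infty)$. Both roots therefore exist, and they bracket $\lambda_k(R)$ because $R_+$ is decreasing.

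The monotonicity of $\lambda R_M^2$ also gives $\overline\lambda R^2\tanh^2M\eta(\overline\lambda)\le\underline\lambda R^2$, that is,
\[
\overline\lambda/\underline\lambda\le1+1/\sinh^2M\eta(\overline\lambda).
\]
Since $\eta$ increases with $\lambda$, Eq.~(\ref{geo}) follows.

Now put $\eta_0=\ln(2M+1)/M$, so that $\sinh M\eta_0\ge M$ and $\sinh(\eta_0/2)\le\eta_0$. If $\eta(\overline\lambda)\ge\eta_0$, then $\overline\lambda/\underline\lambda\le1+M^{-2}$. Otherwise $\overline\lambda\le\overline\Lambda\cosh^{2/q}(\eta_0/2)\le\overline\Lambda(1+\eta_0^2)$. Either case implies Eq.~(\ref{unif}).
\end{proof}

Thus, for the harmonic oscillator, convergence is geometric in each box and uniform over all boxes and all states. At fixed $R$ the guaranteed rate improves without limit as the excitation grows. For example, $E_n\ge2(n+\frac12)$ gives $\cosh\eta\ge7$, and then $1/\sinh^2(7\eta)<4\times10^{-16}$. The condition holds for every $n$ when $R\le1$, because $E_n>(n+1)^2\pi^2/(8R^2)$. So the fourteen polynomials $c_0,\dots,c_{13}$ determine \emph{all} levels of \emph{all} boxes with $R\le1$ to a guaranteed relative error below $4\times10^{-16}$. In any larger box they do the same for all $n+1\ge16R^2/\pi^2$.

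For $p=2$, Eqs.~(\ref{rec}) and (\ref{flow}) give $c_0=j^2$ and
\begin{equation}
c_1=\frac{j^2(j^2+2\mu^2-2)}{3},\qquad
c_2=\frac{j^2\left[11j^4+(33\mu^2-57)j^2+46\mu^4-140\mu^2+94\right]}{45}.
\label{coef}
\end{equation}
The lowest order is already informative. For any $p$ and $0<s<1/\tau$, Eq.~(\ref{stj}) and Jensen's inequality give $c_0/(1-sc_1/c_0)<\epsilon(s)<c_0/(1-s\tau)$. With the empty-box energy $E^0=j^2/(2R^2)$, this becomes
\begin{equation}
2^{-q}c_1/c_0<E^{q-1}(E-E^0)<(E^\infty)^q .
\label{low}
\end{equation}
The two constants are the limits as $R\to0$ and $R\to\infty$, so both are sharp. For the one-dimensional harmonic oscillator, Eq.~(\ref{low}) reads
\[
\frac{(n+1)^2\pi^2}{48}-\frac18<E_n\left[E_n-\frac{(n+1)^2\pi^2}{8R^2}\right]<\left(n+\frac12\right)^2 .
\]

One more coefficient gives, in the same way,
\[
c_0+\frac{c_1s}{1-sc_2/c_1}<\epsilon(s)<c_0+c_1s+\frac{c_2s^2}{1-s\tau}.
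\]
As a check by hand, take the value $E_0=4.9511293232541$ listed for $R=\frac12$ in Ref.~\cite{roy}. The bounds become $1.00330854<\epsilon/j^2<1.00330863$, while $2E_0R^2/j^2=1.00330857$.

Next we turn to the inverted oscillator. For $\lambda>0$, Eq.~(\ref{scale}) and Lemma~\ref{lem:pade} give Eq.~(\ref{encl}) for $R_-$, now with $\epsilon_M(-\lambda^{-q})$ and $\sinh(\eta/2)=(\lambda/\overline\Lambda)^{q/2}$. In wide boxes the levels become negative and $s$ passes through infinity. To cover these we use a substitution of the kind employed in order-dependent mappings \cite{seznec}. Fix $0<\Lambda_0\le\Lambda_1$ and put
\begin{equation}
\lambda(w)=\kappa\,w^{-1/q}(1-w),\qquad \kappa=\Lambda_0\,(q-1)^{1-1/q}/q .
\label{map}
\end{equation}
This maps $0<w<\infty$ one-to-one onto the real energy axis. For $p=2$ one may take $\kappa=\mu+1$. The function $\kappa w^{-1/q}(1+w)$ decreases from $\infty$ to $\Lambda_0$ on $(0,1/(q-1)]$. Let $w_*$ be the point in this interval where it equals $\overline\Lambda$.

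\begin{theorem}\label{thm:inv}
The function $\Phi(w)=R_-(\lambda(w))^{2q}/w$ has the form $\int_{[0,1/w_*]}(1+wt)^{-1}d\nu(t)$ with a finite positive measure $\nu$. Its Taylor coefficients follow from the $c_m$ through
\begin{equation}
\Phi(w)=\left[\frac{\epsilon(s(w))}{\kappa(1-w)}\right]^q,\qquad
s(w)=-\frac{w}{\kappa^q(1-w)^q}.
\label{Phi}
\end{equation}
At every real energy $\lambda=\lambda(w)$, its Pad\'e approximants $\Phi_M$ satisfy
\begin{equation}
w\Phi_M(w)\le R_-(\lambda)^{2q}\le w\Phi_M(w)\coth^2(M\eta),\qquad
\sinh(\eta/2)=\sqrt{w_*/w}.
\label{encl2}
\end{equation}
\end{theorem}
\begin{proof}
For $0<w<1$, Eq.~(\ref{Phi}) is Eq.~(\ref{scale}). For $-w_*<w<0$ we have $0<s(w)<1/\tau$. So Eq.~(\ref{Phi}) extends $\Phi$ to a positive real analytic function on $(-w_*,\infty)$.

Let $w=\rho e^{i\theta}$, $0<\theta<\pi$. Both terms of $\lambda=\kappa(w^{-1/q}-w^{1-1/q})$ have negative imaginary part, so $\im\lambda<0$. We check that $\lambda$ avoids the lower slit. With $\alpha=(\pi-\theta)/q$,
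\[
\lambda e^{i\pi/q}=\kappa\rho^{-1/q}\left(e^{i\alpha}+\rho e^{-i(q-1)\alpha}\right).
\]
This is real only for $\rho=\sin\alpha/\sin[(q-1)\alpha]$, where its value is
\[
\frac{\kappa\sin q\alpha}{(\sin\alpha)^{1/q}\,(\sin[(q-1)\alpha])^{1-1/q}}
<\frac{\kappa q}{(q-1)^{1-1/q}}=\Lambda_0 .
\]
The inequality holds because $\sin x/x$ decreases on $(0,\pi)$ and $q\alpha<\pi$.

Hence $\lambda(w)\in\mathcal D$, and Theorem~\ref{thm:cont} gives $\im[w\Phi(w)]=\im R_-^{2q}>0$. By conjugation and the identity theorem, $\Phi$ is holomorphic off $(-\infty,-w_*]$. Statement (S) gives the representation, and Lemma~\ref{lem:pade} with $z=-w$ gives Eq.~(\ref{encl2}).
\end{proof}

For given $R$, an energy at which the left side of Eq.~(\ref{encl2}) is at least $R^{2q}$ lies at or below $\lambda_k(R)$. An energy at which the right side is at most $R^{2q}$ lies at or above it. Since $R_-'\ne0$, this gives brackets of width $O(e^{-2M\eta})$ in every fixed box, although the rate decreases for wide boxes. The pairs with identical entries in Table III of Ref.~\cite{roy} are tunnelling doublets. Their members belong to $\mu=\mp\frac12$ and have separate series. One-dimensional levels are simple, so the two brackets become disjoint at finite order.

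Position expectation values come from the same series. The Hellmann--Feynman theorem in the unit box states that $d(\lambda R^2)/dg=\langle r^p\rangle/R^p$, where $g=\pm R^{2q}$. Therefore
\[
\langle r^p\rangle=\pm\frac{2\lambda+R_\pm/R_\pm'}{2q}
=\frac{\lambda^{1-q}\,\epsilon'(s)}{\epsilon(s)+qs\,\epsilon'(s)},\qquad s=\pm\lambda^{-q},
\]
with the second form valid for $\lambda>0$. By Markov's theorem \cite{baker}, $\epsilon_M$ and $\Phi_M$ converge locally uniformly in their cut planes. Their derivatives therefore converge too, and so do the resulting values of $\langle r^p\rangle$.

For the one-dimensional quartic oscillator, $q=3$ and $A_0=x^5/10-x^3/2+3x/4$. Hence $c_1/c_0=(2j^4-10j^2+15)/10$, and Eq.~(\ref{low}) gives, for all $n$ and $R$,
\[
\frac{2j^4-10j^2+15}{80}<E_n^2\left(E_n-\frac{j^2}{2R^2}\right)<(E_n^\infty)^3,
\qquad j=\frac{(n+1)\pi}2 .
\]
Theorem~\ref{thm:att} refines this to higher orders. The free level is itself encoded in the box series. By the Cauchy--Schwarz inequality the moment ratios increase, and their limit is the top of the support of $\sigma$. So, for any $p$ and any level,
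\begin{equation}
(c_{m+1}/c_m)^{1/q}\uparrow\Lambda_k\qquad(m\to\infty).
\label{free}
\end{equation}
These convergent lower bounds need no information on neighbouring levels. They supply $\underline\Lambda$ and, for $k=1$, $\Lambda_0$.

Spherical confinement, left for future work in Ref.~\cite{roy}, is the case $\mu=\ell+D/2-1$ of everything above. The hydrogen atom follows as well. Take $p=2$, $\mu=2\ell+1$ and $\varrho=x^2/8$. The equation for $\varphi=F(x^2,sx^4)$ becomes
\[
-\frac12\varphi_{\varrho\varrho}-\frac{\ell+1}{\varrho}\varphi_\varrho-\frac{\varphi}{\varrho}=-8s\,\varphi .
\]
This is the hydrogen equation for the radial function $\varrho^\ell\varphi$ at energy $E=-8s$. Put $N=k+\ell$, so that $\tau=16N^2$. The cavity radius at which the level $(N,\ell)$ has energy $E$ is then $\varrho_c(E)=\frac18\epsilon(-E/8)$, a Stieltjes function of the energy itself. At $E=0$ it equals the known critical radius $j^2/8$ \cite{sommerfeld}. For all other $E>-1/(2N^2)$, which covers all other cavity sizes, Lemma~\ref{lem:pade} gives
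\[
\tfrac18\epsilon_M(-E/8)\le\varrho_c(E)\le\tfrac18\epsilon_M(-E/8)\coth^2(M\eta),\qquad
\cosh\eta=\left|1+\frac1{N^2E}\right| .
\]

The asymmetric boxes of Ref.~\cite{roy} are not covered. Our proof relies on the quantization condition being the vanishing of one solution at one point, whose roots are always simple. A condition involving two unequal walls need not have this property.

\section{Conclusion}
For power-law oscillators in a centred box or ball, $ER^2$ is a Stieltjes function of $E^{-(p+2)/2}$. The small-box expansion therefore determines every level at every box size. In the attractive case the re-expanded series converges on exactly the physical energy range. Its Pad\'e approximants give two-sided bounds with the explicit errors (\ref{geo}) and (\ref{unif}). The same coefficients enclose all levels of the inverted oscillator and of the confined hydrogen atom, and yield expectation values.

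For the symmetric systems of Ref.~\cite{roy}, this replaces finitely many tabulated states with empirical errors by formulas for all states with proved errors. For $p\ne2$, the upper bounds require an upper estimate of the free level, and the uniform accuracy is limited by how well that level is known. Off-centre walls and non-homogeneous potentials remain open.

\end{document}
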